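\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Pr{{\sf P}}\def\E{{\sf E}}\def\Var{{\sf Var}}\def\Ent{{\sf H}}
\def\eps{\varepsilon}\def\wt{\widetilde}
\def\PP{\mathcal{P}}\def\QQ{\mathcal{Q}}\def\TT{\mathcal{T}}
\def\Gbb{\mathbb{G}}\def\dtv{d_{\rm tv}}

\title{\bf Nondeterministic graph property testing via entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz and Vesztergombi proved that a property of dense graphs is
testable whenever it can be tested with the help of a certificate
that colors the ordered pairs of nodes. We give a short,
self-contained proof, based on the chain rule for entropy and the
inequalities of Pinsker and Chebyshev. It needs no graph limits,
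regularity lemma or cut norm. It also gives a polynomial bound on the
sample size, and works equally for hypergraphs.
\end{abstract}

\section{Introduction}

Let $\PP$ be a graph property, that is, an isomorphism-invariant
class of finite simple graphs. For a graph $G$ on $n$ nodes, let
$d_1(G,\PP)$ be the least number of edges that must be added or
deleted to reach $\PP$, divided by $n^2$ (and $\infty$ if $\PP$ has
no member on $n$ nodes). Let $\Gbb(r,G)$ be the subgraph induced by a
uniformly random set of $r$ nodes. The property $\PP$ is {\it
testable} if some {\it test property} $\TT$ meets two requirements:
\begin{itemize}
\item if $G\in\PP$, then $\Pr(\Gbb(r,G)\in\TT)\ge2/3$ for all
    $1\le r\le |V(G)|$;
\item for each $\eps>0$ there is an integer $r_\eps\ge1$ such that
    $d_1(G,\PP)\ge\eps$ implies $\Pr(\Gbb(r,G)\in\TT)\le1/3$ for all
    $r_\eps\le r\le|V(G)|$.
\end{itemize}

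A {\it $k$-colored digraph} $L$ assigns one of the colors $1,\dots,k$
to each ordered pair of distinct nodes. Testability of properties of
such digraphs is defined in the same way, with $d_1$ counting
recolored pairs. Fix $1\le m\le k$. The {\it shadow} $L'$ is the
graph in which $u$ and $v$ are adjacent when at least one of $(u,v)$
and $(v,u)$ has a color in $\{1,\dots,m\}$. A graph property $\PP$ is
{\it nondeterministically testable} if $\PP=\{L':~L\in\QQ\}$ for some
$k$, $m$ and some testable property $\QQ$ of $k$-colored digraphs.
Our purpose is to give a simple proof of the following result.

\begin{theorem}[Lov\'asz and Vesztergombi \cite{LV}]\label{THM:MAIN}
The nondeterministically testable graph properties are exactly the
testable ones.
\end{theorem}

The original proof draws on limits of colored digraphs, on the
equivalence between convergence of samples and convergence in cut
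distance, and on a characterization of testability by that distance.
It gives no bound on the sample size. Gishboliner and Shapira
\cite{GS} found an effective proof, with a tower-type bound, from
Szemer\'edi's Regularity Lemma. Karpinski and Mark\'o \cite{KM1}
obtained a triply exponential bound for the version about parameters,
using a strengthened weak regularity lemma together with counting and
sampling lemmas. They also extended the theorem to hypergraphs
\cite{KM2,KM3}.

Recently Carenini and Seth \cite{CS} proved that testing implies
distance estimation with only polynomial loss. They combine a
counting lemma, a form of weak regularity adapted to the tester, and
a subsampling theorem for constraint satisfaction problems
\cite{BCCFM}. Their method may well give a polynomial bound in
Theorem \ref{THM:MAIN} too, and our main claim is the simplicity of
the argument, not the bound.

Our test, like that of \cite{KM2}, asks whether the sample has a
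convincing certificate of its own. The difficulty is that
certificates of different samples need not agree. We show that they
can nevertheless be glued into a certificate of the whole graph with
nearly the same local statistics. Given the colors on the pairs
meeting a few random nodes, the other pairs can be colored
independently. This reduces the problem for edge colors to the same
problem for node colors, and two repetitions of the step leave
nothing to color. Nothing is approximated by a partition, so no
counting or sampling lemma for partitions is needed.

The ingredients are known. Conditioning on a few variables to make
the others nearly independent is the correlation rounding of Barak,
Raghavendra and Steurer \cite{BRS} and Raghavendra and Tan \cite{RT}.
It also underlies entropy proofs of finite de Finetti theorems
\cite{BH,BGK}. Describing nodes by their relation to a random set
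goes back, in testing, to Goldreich, Goldwasser and Ron \cite{GGR};
Ishigami \cite{Ish} used it for regularity, which Tao \cite{Tao}
treated by entropy. Our induction is a finite counterpart of proofs
of the Aldous--Hoover theorem on exchangeable arrays (see
\cite{Aus}). What we add is Lemma \ref{LEM:GLUE}, which combines
these ideas so that they produce a coloring of the given node set.

\section{Preliminaries}

\subsection{Entropy}

All random variables take finitely many values, and $\Ent$ denotes
entropy with natural logarithms. We use the chain rule, and the fact
that further conditioning cannot increase entropy. We write
$\dtv(Y,Z)$ for the total variation distance between the
distributions of $Y$ and $Z$. It does not increase when the same
randomized operation is applied to both. Pinsker's inequality says
that two distributions $p$ and $\wt p$ are at distance at most
$(\frac12\sum p\ln(p/\wt p))^{1/2}$. For these facts see \cite{CT}.

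\begin{prop}\label{PROP:RESAMPLE}
Let $U,C_1,\dots,C_t$ be random variables, and let $U_1,\dots,U_t$ be
functions of $U$ such that
\[
\Ent(C_i\mid U_i)-\Ent\bigl(C_i\mid U,(C_j)_{j\ne i}\bigr)\le\eta
\qquad(i=1,\dots,t).
\]
Given $U$, draw $\wt C_1,\dots,\wt C_t$ independently, each $\wt C_i$
from the conditional distribution of $C_i$ given $U_i$. Then
$\dtv\bigl((U,C_1,\dots,C_t),(U,\wt C_1,\dots,\wt C_t)\bigr)\le\sqrt{t\eta}$.
\end{prop}

\begin{proof}
If $p$ and $\wt p$ are the two distributions, then
\begin{align*}
\sum p\ln\frac{p}{\wt p}
&=\sum_i\Ent(C_i\mid U_i)-\Ent(C_1,\dots,C_t\mid U)\\
&=\sum_i\bigl(\Ent(C_i\mid U_i)-\Ent(C_i\mid U,C_1,\dots,C_{i-1})\bigr)
\le t\eta.
\end{align*}
Now apply Pinsker's inequality.
\end{proof}

\subsection{Sampling}

We also need a standard variance bound.

\begin{prop}\label{PROP:VAR}
Let $g$ be a real function on the $r$-subsets of a finite set, which
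changes by at most $c$ when one element is exchanged for another. For
a uniformly random $r$-subset $S$ we have $\Var\,g(S)\le rc^2$.
\end{prop}

\begin{proof}
List $S$ in random order as $X_1,\dots,X_r$, and let
$Y_i=\E(g(S)\mid X_1,\dots,X_i)$. Given $X_1,\dots,X_{i-1}$, the
transposition of $u$ and $v$ matches the continuations having $X_i=u$
with those having $X_i=v$, and it changes at most one element of $S$.
Hence $|Y_i-Y_{i-1}|\le c$, and these $r$ martingale differences are
orthogonal.
\end{proof}

\section{Main proof}

Let $V$ be a finite set and $d\ge-1$ an integer. The subsets of $V$
with at most $d$ elements are called {\it cells}. (Thus $\emptyset$
is a cell if $d\ge0$, and there are no cells if $d=-1$.) Each cell
comes with a nonempty {\it palette} of colors. A {\it coloring} of
$W\subseteq V$ gives every cell contained in $W$ a color from its
palette. We write $M[W]$ for the restriction of a coloring $M$ to the
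cells in $W$.

The following lemma carries the whole proof. It assumes no
consistency between the colorings $M_S$.

\begin{lemma}\label{LEM:GLUE}
For integers $d\ge-1$, $q\ge1$ and reals $\ell\ge1$, $0<\delta\le1$
there is an integer $r_0=r_0(d,q,\ell,\delta)\ge q$ with the
following property. Suppose that $r_0\le r\le|V|$, that each palette
has at most $e^\ell$ colors, and that every $r$-set $S\subseteq V$ is
given a coloring $M_S$. Choose $S$ uniformly, and then a $q$-set
$B\subseteq S$ uniformly. Then there is a random coloring $L$ of $V$,
independent of $B$, such that
\[
\dtv\bigl((B,L[B]),\,(B,M_S[B])\bigr)\le\delta.
\]
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=-1$ there is nothing to color, and
$r_0=q$ will do. For $d\ge0$, put $\gamma=\delta/3$,
$N=\lceil\ell q^d/\gamma^2\rceil$ and
\begin{equation}\label{EQ:REC}
r_0(d,q,\ell,\delta)=\lceil Nq^2/\gamma\rceil
+r_0\bigl(d-1,q,\ell(Nq)^d,\gamma\bigr).
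\end{equation}
The last term is at least $q+d$ by the same recursion, so $r\ge Nq+d$.

Relative to a set $A\subseteq V$ of {\it anchors}, call a cell $E$
{\it free} if $|E\setminus A|=d$, and {\it bound} otherwise. Let
$M^\circ$ denote the restriction of a coloring $M$ to the bound
cells. If the bound cells in a set $W\supseteq A$ are colored, we can
{\it complete} this to a random coloring of $W$, treating the free
cells $E\subseteq W$ independently as follows. All cells in $A\cup E$
other than $E$ are bound, so they have colors. Among the $r$-sets
$T\supseteq A\cup E$ for which $M_T$ agrees with these colors, choose
one uniformly, and give $E$ the color $M_T(E)$. (If there is no such
$T$, use a fixed color from the palette of $E$.)

\medskip\noindent{\bf Choosing the anchors.}
List $S$ in random order as $X_1,\dots,X_r$, and write
$X_I=\{X_i:~i\in I\}$. For $I\subseteq J\subseteq[r]$ with $|I|=d$,
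let $C_I=M_S(X_I)$. Let $U(I,J)$ record the sequence $(X_j)_{j\in J}$
and the colors under $M_S$ of all cells in $X_J$ except $X_I$.
Permuting the $X_i$ changes neither $S$ nor their joint distribution,
so
\[
h(t)=\Ent\bigl(C_I\mid U(I,J)\bigr)
\]
depends only on $t=|J\setminus I|$. Enlarging $J$ adds to the
conditioning, so $\ell\ge h(0)\ge h(1)\ge\dots\ge h(Nq)\ge0$. Hence
some $a\in\{0,q,\dots,(N-1)q\}$ satisfies
\[
h(a)-h(a+q)\le \ell/N\le\gamma^2/q^d.
\]
Take $B=X_{[q]}$ and $A=X_K$, where $K=\{q+1,\dots,q+a\}$.

We apply Proposition \ref{PROP:RESAMPLE} to the variables $C_I$ with
$I\subseteq[q]$ and $|I|=d$. These are the colors of the free cells
in $A\cup B$, and there are at most $q^d$ of them. Let $U$ consist of
$X_1,\dots,X_{q+a}$ and $M_S^\circ[A\cup B]$, and let
$U_I=U(I,I\cup K)$, which is a function of $U$. Knowing $U$ and all
the variables except $C_I$ amounts to knowing $U(I,[q+a])$. So the
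entropy difference in the proposition is
$h(a)-h(a+q-d)\le\gamma^2/q^d$. Given $U_I$, the set $S$ is uniform
among the $r$-sets that contain $A\cup X_I$ and agree with the
recorded colors. Thus the resampling in the proposition is exactly
completion. If $\wt M$ denotes the completion of
$M_S^\circ[A\cup B]$, we get
\begin{equation}\label{EQ:FREE}
\dtv\bigl((A,B,\wt M),\,(A,B,M_S[A\cup B])\bigr)\le\gamma.
\end{equation}

\medskip\noindent{\bf Coloring the bound cells.}
Condition on the set $A$. Then $S\setminus A$ is a uniform
$(r-a)$-subset of $V\setminus A$, and $B$ is a uniform $q$-subset of
$S\setminus A$. For each $F\subseteq V\setminus A$ with $|F|\le d-1$,
define a new palette: the product of the palettes of all cells $E$
with $E\setminus A=F$. There are at most $(a+1)^d\le(Nq)^d$ factors.
A coloring of $W\subseteq V\setminus A$ from the new palettes, with
$d-1$ in place of $d$, is the same thing as a coloring of the bound
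cells in $A\cup W$.

Since $r-a\ge r_0(d-1,q,\ell(Nq)^d,\gamma)$, the induction hypothesis
applies to $V\setminus A$ and the colorings $M_S^\circ$ with
$S\supseteq A$. It gives a random coloring $L_A$ of all bound cells
in $V$, independent of $B$ given $A$. Averaging over $A$, we have
\begin{equation}\label{EQ:BOUND}
\dtv\bigl((A,B,L_A[A\cup B]),\,(A,B,M_S^\circ[A\cup B])\bigr)\le\gamma.
\end{equation}

\medskip\noindent{\bf Gluing.}
Let $L$ be the completion of $L_A$ on $V$. The rule for a free cell
$E$ looks only at $A\cup E$, so $L[A\cup B]$ is the completion of
$L_A[A\cup B]$. Completing both colorings in \eqref{EQ:BOUND} and
then using \eqref{EQ:FREE}, we see that $(B,L[B])$ is within
$2\gamma$ of $(B,M_S[B])$.

Given $A$ and $L$, the set $B$ is uniform among the $q$-subsets of
$V\setminus A$. Replace it, in the pair $(B,L[B])$, by a uniform
$q$-subset of $V$ independent of $A$ and $L$. This changes the
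distribution by at most the probability that the new set meets $A$,
which is at most $qa/|V|\le Nq^2/r\le\gamma$. The total error is at
most $3\gamma=\delta$.
\end{proof}

We return to graphs, and assume for now that $m<k$. For an
isomorphism-invariant function $\varphi$ from $k$-colored digraphs on
$q$ nodes to $[0,1]$, and a graph $G$ with at least $q$ nodes, put
\[
f_\varphi(G)=\max_{L:\,L'=G}\E\,\varphi(\Gbb(q,L)).
\]

\begin{lemma}\label{LEM:SAMPLE}
If $r_0(2,q,2\ln k,\delta)\le r\le|V(G)|$, then
$Z=f_\varphi(\Gbb(r,G))$ satisfies
\[
f_\varphi(G)\le\E Z\le f_\varphi(G)+\delta
\qquad\text{and}\qquad \Var\,Z\le q^2/r.
\]
\end{lemma}

\begin{proof}
Restricting an optimal $L$ to the sample gives the lower bound.

For the upper bound, take $d=2$ and $V=V(G)$. Let the palette of
$\{u,v\}$ consist of the ways to color $(u,v)$ and $(v,u)$ so that
the shadow agrees with $G$ on this pair. It is nonempty because
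$1\le m<k$, and it has at most $k^2$ elements. Give the smaller cells
a single color. The colorings of $W\subseteq V$ are then just the
$k$-colored digraphs with shadow $G[W]$. Let $M_S$ attain the maximum
in $f_\varphi(G[S])$, and take $L$ from Lemma \ref{LEM:GLUE}. As $L$
is independent of $B$ and always has shadow $G$,
\[
\E Z=\E\,\varphi(M_S[B])\le\E\,\varphi(L[B])+\delta\le f_\varphi(G)+\delta.
\]

Finally, if we exchange one node of $S$, we can keep $M_S$ on the
other nodes and extend it arbitrarily to the new one. This affects a
fraction $q/r$ of the $q$-subsets. So $f_\varphi(G[S])$ changes by at
most $q/r$, and Proposition \ref{PROP:VAR} bounds the variance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:MAIN}]
If $\PP$ is testable, take $k=2$, $m=1$ and $\QQ=\{L:~L'\in\PP\}$.
Since $d_1(L,\QQ)\le2d_1(L',\PP)$, we can test $\QQ$ by applying the
test for $\PP$ to the shadow of the sample.

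Conversely, let $\PP=\{L':~L\in\QQ\}$, where $\QQ$ has test property
$\TT$ and sample sizes $r_\eps$, and suppose first that $m<k$. Write
$f_q$ for $f_\varphi$ when $\varphi$ is the indicator of $\TT$ on $q$
nodes. If $G\in\PP$, then $f_q(G)\ge2/3$ for all $q\le|V(G)|$. If
$d_1(G,\PP)\ge\eps$, then every $L$ with shadow $G$ has
$d_1(L,\QQ)\ge\eps$, and so $f_q(G)\le1/3$ for $r_\eps\le q\le|V(G)|$.

Put $R(q)=\max\{r_0(2,q,2\ln k,1/9),\,243q^2\}$. For $r\ge R(1)$, let
$q(r)$ be the largest $q$ with $R(q)\le r$. Let $\TT^*$ consist of
all graphs with fewer than $R(1)$ nodes, together with the graphs $F$
on $r\ge R(1)$ nodes for which $f_{q(r)}(F)\ge5/9$. We check that
$\TT^*$ is a test property for $\PP$.

Samples with fewer than $R(1)$ nodes are always accepted, so let
$R(1)\le r\le|V(G)|$, $q=q(r)$ and $Z=f_q(\Gbb(r,G))$. By Lemma
\ref{LEM:SAMPLE} and Chebyshev's inequality,
\[
\Pr(|Z-\E Z|\ge1/9)\le81q^2/r\le1/3.
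\]
If $G\in\PP$, then $\E Z\ge6/9$, so $\Pr(Z\ge5/9)\ge2/3$. If
$d_1(G,\PP)\ge\eps$ and $r\ge R(r_\eps)$, then $q\ge r_\eps$. Hence
$\E Z\le1/3+1/9=4/9$, and $\Pr(Z\ge5/9)\le1/3$.

The degenerate case $m=k$ reduces to the previous one if we add a
color $k+1$ that no member of $\QQ$ or $\TT$ uses. We only have to
see that $\TT$ still rejects an $n$-node digraph $L$ with
$d_1(L,\QQ)\ge\eps$. If fewer than $\eps n^2/2$ pairs have the new
color, recolor them with color $1$. The result is $\eps/2$-far from
$\QQ$ and every accepted sample of $L$ is unchanged, so
$r\ge r_{\eps/2}$ suffices. Otherwise, the fraction of pairs with the
new color in the sample has mean at least $\eps/2$, and variance at
most $4/r$ by Proposition \ref{PROP:VAR}. For large $r$ it is
therefore nonzero with probability at least $2/3$.
\end{proof}

\section{Applications}

By \eqref{EQ:REC}, for fixed $d$ the number $r_0$ is bounded by a
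polynomial in $q$, $\ell$ and $1/\delta$. For $d=2$ and $\delta=1/9$,
the three rounds of the recursion have $N=O(\ell q^2)$,
$O(\ell^3q^7)$ and $O(\ell^6q^{14})$. So $R(q)=O(q^{16}\log^6k)$, and
we obtain:

\begin{corollary}\label{COR:POLY}
If $m<k$ and $\QQ$ is testable with sample sizes $r_\eps$, then
$\{L':~L\in\QQ\}$ is testable with sample sizes
$O(r_\eps^{16}\log^6k)$.
\end{corollary}

For $t$-uniform hypergraphs, let a certificate be a $k$-coloring of
the ordered $t$-tuples of distinct nodes. A $t$-set is an edge of the
shadow if one of its orderings has a color in $\{1,\dots,m\}$, and
distances are normalized by $n^t$. For $m<k$, the proof of Lemma
\ref{LEM:SAMPLE} and the construction of $\TT^*$ apply with $d=t$ and
$\ell=t!\ln k$, and with no other change. This gives:

\begin{corollary}\label{COR:HYPER}
For fixed $t\ge2$, Corollary \ref{COR:POLY} holds for $t$-uniform
hypergraphs, with sample sizes polynomial in $r_\eps$ and $\log k$.
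\end{corollary}

The qualitative statement is due to Karpinski and Mark\'o \cite{KM2}.
Their bound for hypergraph parameters \cite{KM3} is a tower of height
linear in $t$.

\section{Parameter estimation}

A bounded parameter $g$ of graphs or colored digraphs is {\it
estimable} if for every $\eps>0$ there is a $q$ such that
$\Pr(|g(L)-g(\Gbb(q,L))|>\eps)<\eps$ whenever $L$ has at least $q$
nodes. The companion result of \cite{LV} on parameters also follows
from Lemma \ref{LEM:SAMPLE}.

\begin{theorem}[\cite{LV}]
Let $m<k$. For every estimable parameter $g$ of $k$-colored digraphs,
the graph parameter $g'(G)=\max\{g(L):~L'=G\}$ is estimable.
\end{theorem}

\begin{proof}
We may assume that $0\le g\le1$. Given $0<\eps<1$, choose $q$ as in
the definition, and let $\varphi$ be the restriction of $g$ to
digraphs on $q$ nodes. Then $|g'-f_\varphi|\le2\eps$ on all graphs
with at least $q$ nodes. By Lemma \ref{LEM:SAMPLE} with
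$\delta=\eps$ and Chebyshev's inequality, for all large $r$ and all
$G$ with at least $r$ nodes,
\[
\Pr\bigl(|g'(G)-g'(\Gbb(r,G))|>6\eps\bigr)\le\frac{q^2}{r\eps^2}<\eps.
\qedhere
\]
\end{proof}

\section{Concluding remarks}

For graphs, the induction in Lemma \ref{LEM:GLUE} has three rounds.
The first replaces edge colors by node labels, which list the colors
between a node and the anchors. The second replaces node labels by a
single label on the empty set. The third shows that this label is
nearly independent of the $q$ sampled nodes. It is for the sake of
the last two rounds that the lemma allows colors on cells of every
size up to $d$.

We have not tried to optimize the exponent in Corollary
\ref{COR:POLY}, and we do not know its best value. The bound concerns
only the size of the sample: deciding whether a sample belongs to
$\TT^*$ involves a search through its colorings.

\begin{thebibliography}{99}

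\bibitem{Aus} T.~Austin, On exchangeable random variables and the
statistics of large graphs and hypergraphs, {\it Probab. Surv.}
{\bf 5} (2008), 80--145.

\bibitem{BRS} B.~Barak, P.~Raghavendra and D.~Steurer, Rounding
semidefinite programming hierarchies via global correlation,
{\it Proc. FOCS} 2011; arXiv:1104.4680.

\bibitem{BCCFM} M.~Bernasconi, M.~Castiglioni, A.~Celli, G.~Farina
and G.~Malavolta, A subsampling theorem for constraint satisfaction
problems with large arity, arXiv:2608.00203.

\bibitem{BGK} M.~Berta, L.~Gavalakis and I.~Kontoyiannis, A third
information-theoretic approach to finite de Finetti theorems,
arXiv:2304.05360.

\bibitem{BH} F.~Brand\~ao and A.~Harrow, Quantum de Finetti theorems
under local measurements with applications, {\it Proc. STOC} 2013.

\bibitem{CS} G.~Carenini and C.~Seth, Testing implies distance
estimation with polynomial loss, arXiv:2611.04276.

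\bibitem{CT} T.~Cover and J.~Thomas, {\it Elements of Information
Theory}, 2nd ed., Wiley, 2006.

\bibitem{GS} L.~Gishboliner and A.~Shapira, Deterministic vs
non-deterministic graph property testing, arXiv:1304.1982.

\bibitem{GGR} O.~Goldreich, S.~Goldwasser and D.~Ron, Property
testing and its connection to learning and approximation,
{\it J. ACM} {\bf 45} (1998), 653--750.

\bibitem{Ish} Y.~Ishigami, A simple regularization of graphs,
arXiv:0904.4927.

\bibitem{KM1} M.~Karpinski and R.~Mark\'o, Complexity of
nondeterministic graph parameter testing, arXiv:1408.3590.

\bibitem{KM2} M.~Karpinski and R.~Mark\'o, On the complexity of
nondeterministically testable hypergraph parameters,
arXiv:1503.07093.

\bibitem{KM3} M.~Karpinski and R.~Mark\'o, Explicit bounds for
nondeterministically testable hypergraph parameters,
arXiv:1509.03046.

\bibitem{LV} L.~Lov\'asz and K.~Vesztergombi, Non-deterministic graph
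property testing, {\it Combin. Probab. Comput.} {\bf 22} (2013),
749--762; arXiv:1202.5337.

\bibitem{RT} P.~Raghavendra and N.~Tan, Approximating CSPs with
global cardinality constraints using SDP hierarchies,
{\it Proc. SODA} 2012.

\bibitem{Tao} T.~Tao, Szemer\'edi's regularity lemma revisited,
{\it Contrib. Discrete Math.} {\bf 1} (2006), 8--28.

\end{thebibliography}

\end{document}
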